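# Sharp exponents in Hamilton-type gradient estimates for fast diffusion and porous medium equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Yang proved that bounded positive solutions of $u_t=\Delta u^m$ on a manifold with Ricci curvature bounded below satisfy a local estimate for $|\nabla u^\beta|$, with a large unspecified exponent $\beta(m,n)$. For $0<m<1$ we show that the estimate holds for $|\nabla\log u|$ if and only if $m>\frac{n-2}{n+2}$, and that it holds for every $\beta>0$ at this threshold. Below the threshold we determine $\log(1+\beta_*)$ up to dimensional factors, where $\beta_*$ is the optimal exponent. For every $m>1$ we give an explicit exponent that is optimal up to a dimensional factor.

## 1. Results

Let $(M,g)$ be complete, of dimension $n\ge2$, with $\mathrm{Ric}\ge-k$, $k\geq0$. Let $m>0$, $m\ne1$. We consider classical solutions of
$$u_t=\Delta u^m,\qquad 0<u\le A\quad\text{in }B_{2R}(x_0)\times(t_0-T,t_0].$$
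They are smooth by parabolic regularity. Call $\beta\ge0$ **admissible** if there is $C=C(m,n,\beta)$ such that all these solutions satisfy
$$\Big(\frac uA\Big)^{\beta}|\nabla\log u|\le C\Big(\frac1R+\sqrt k+\frac{A^{(1-m)/2}}{\sqrt T}\Big)\quad\text{in }B_R(x_0)\times(t_0-T/2,t_0].\tag{1}$$
For $\beta>0$ this is an estimate for $|\nabla u^\beta|$, and it gets stronger as $\beta$ decreases. Let $\beta_*=\beta_*(m,n)$ be the infimum of the admissible exponents.

### Previous results

The only result I know that covers all $m$ is the following.

**Theorem SY** (Sun–Yang [SY, Theorems 1.1 and 1.2]). *For every $m>0$, $m\neq1$, some $\beta>0$ is admissible.*

Its exponent comes from De Giorgi and heat kernel constants and is not explicit. More is known in restricted ranges.

* Xu [X] proved that $\beta=0$ is admissible for $\frac{n-1}{n+3}<m<1$.
* Bernstein's method gives explicit exponents when $|m-1|<1/\sqrt{n-1}$. On manifolds, see [HXZ] (where $m>1$ and $\beta=m-\frac12$), [HM] and [SY2]. For global solutions on $\mathbb R^n$ with $m>1-\frac2n$, David and Santambrogio [DS] treat a whole interval of exponents. Their main condition is the strict form of
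$$4(m-\beta)(\beta+1-m)\ge(n-1)(m-1)^2.\tag{2}$$
* For $m>1$, the focusing solution of Aronson and Graveleau [AG] shows that $\beta_*>m-1$.

### New results

Put $m_s=\frac{n-2}{n+2}$. The positive constants $c_n,C_n$ depend only on $n$.

**Theorem 1.** *Let $0<m<1$.*

*(a) The exponent $\beta=0$ is admissible if and only if $m>m_s$.*

*(b) If $m=m_s$, every $\beta>0$ is admissible.*

*(c) If $m<m_s$, then $\beta_*\ge\frac12(1-m/m_s)$ and*
$$c_n\frac{m_s-m}{m}\le\log(1+\beta_*)\le C_n\frac{m_s-m}{m}.$$

In particular, on surfaces the logarithmic estimate holds for all $0<m<1$.

**Theorem 2.** *For every $m>1$ the exponent*
$$\beta_1=4m\int_1^{\sqrt{1+4(n-1)(m-1)}}s^{n-3}\,ds$$
*is admissible, and $\beta_*\ge c_n\beta_1$.*

For example, $\beta_1=2m\log(4m-3)$ if $n=2$, and $\beta_1=24m(m-1)$ if $n=4$. For $n\ge3$, $\beta_*$ has exact order $m^{n/2}$ as $m\to\infty$.

Near $m=1$, condition (2) allows exponents smaller than $\beta_1$. These can always be improved as well.

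**Theorem 3.** *If $\beta>0$ satisfies (2), then $\beta_*<\beta$.*

**Corollary 4.** *Let $m_s<m<1$.*

*(i) For $x,y\in B_R(x_0)$ and $t_0-T/2<t\le t_0$,*
$$u(x,t)\le u(y,t)\exp\big[C\big(1+R\sqrt k+RA^{(1-m)/2}T^{-1/2}\big)\big].$$

*(ii) Let $M$ be connected with $\mathrm{Ric}\ge0$. Let $u$ be a positive solution on $M\times(-\infty,0]$ with $u=o(|t|^{1/(1-m)})$ as $t\to-\infty$, locally uniformly in $x$. Then $u$ is constant.*

*Proof.* Use (1) with $\beta=0$. For (i), integrate along geodesics from $x_0$. For (ii), let $T\to\infty$ and then $R\to\infty$. ∎

Part (ii) needs no growth condition in space. The solutions of Section 6.1 show that it fails for every $m<m_s$.

The exact value of $\beta_*$ for $m<m_s$ and for $m>1$ is not determined here.

**Methods.** Theorem 1(a),(b) and Theorem 3 are independent of [SY]. They use a two-point maximum principle in the tradition of Ishii–Lions [IL] and Andrews–Clutterbuck [AC], in which the two points move at different speeds. The critical profile is suggested by the method of moving spheres; compare Ye's gradient estimate for the Yamabe flow [Y]. Sections 4 and 5 use Theorem SY, but only at a single scale, where the size of its exponent is irrelevant.

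## 2. Conventions

Throughout, $q=(1-m)/m$. The function $w=u^m$ satisfies $w_t=mw^{-q}\Delta w$. Other notation is local to each section.

Call $u$ **normalized** if $\mathrm{Ric}\ge-1$ and $u$ is a solution with $0<u\le1$ on $B_8\times(-2,0]$, where $B_r=B_r(o)$. Write $u_*=u(o,0)$. To show that $\beta$ is admissible, it suffices to prove
$$u_*^\beta\,|\nabla\log u|(o,0)\le C\tag{3}$$
for normalized solutions. Indeed, given a point $(o,t_1)$ as in (1), let $\rho=c\min\{R,k^{-1/2},(A^{m-1}T)^{1/2}\}$ with $c\le1/8$. Then $A^{-1}u(x,t_1+A^{1-m}\rho^2t)$ is normalized for the metric $\rho^{-2}g$. This metric has $\mathrm{Ric}\ge-c^2$, and we may take $c=c(m,n)$ as small as we wish.

Distance functions satisfy $\Delta r\le(n-1)/r+\sqrt{(n-1)k}$ in the barrier sense. All radial upper barriers below are increasing in $r$, and all radial lower barriers and cutoffs are decreasing. So Calabi's trick lets us treat $r$ as smooth at contact points.

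## 3. A two-point maximum principle

Fix $\kappa\ge\max\{0,-q\}$. For a function $\psi\geq 0$ of $s\ge0$, put $a=e^{-qs/2}$, $D=1+\kappa\psi$ and
$$E_\kappa[\psi]=(1+a)^2-(n-1)(1-a)^2+\psi\Big(1-\frac{a^2}D\Big)-\psi'\Big(1+\frac aD\Big)^2 .$$

**Proposition 5.** *Suppose that $\psi\in C^\infty[0,\infty)$ is positive on $(0,\infty)$, and that*
$$\psi(0)=0,\qquad\psi'(0)=1,\qquad|\psi'|\le C(1+\psi),\qquad\int_1^\infty\frac{ds}\psi<\infty.$$
*Suppose also that for some $c>0$,*
$$E_\kappa[\psi]\ge c\min\{s,1\}\,(1+a^2+\psi).\tag{4}$$
*Then $\beta=m\kappa$ is admissible.*

*Proof.* Constants in this proof depend only on $m,n,\kappa,\psi$. Write $\psi=s+ps^2+O(s^3)$. Expansion gives $E_\kappa[\psi]=4(\kappa-2p)s+O(s^2)$, so $\kappa>2p$ by (4). Define
$$\varphi(s)=\exp\Big(-\int_s^\infty\frac{d\sigma}{\psi(\sigma)}\Big)\quad(s>0),\qquad\varphi(s)=0\quad(s\le0).$$
For $s>0$ we have $\varphi'/\varphi=1/\psi$ and $\varphi<1$. As $s\downarrow0$, $\varphi=c_0s(1-ps+O(s^2))$ with $c_0>0$.

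Let $u$ be normalized and $h=m\log u\le0$. Then
$$h_t=me^{-qh}(\Delta h+|\nabla h|^2).$$
Set $\eta(x,t)=1+t-d(o,x)^2$. For $t\le0$, $\eta(x,t)\ge0$, $y\in\overline B_2$ and $y\ne x$, consider
$$Z(x,y,t)=\frac{\eta(x,t)\,e^{\kappa h(x,t)}\,\varphi\big(h(x,t)-h(y,t)\big)}{d(x,y)}.$$
Since $h$ is locally Lipschitz, $L=\sup Z$ is finite. It suffices to prove $L\le C$, because letting $y\to x=o$ at $t=0$ then gives (3).

Assume that $L$ is large. Let $(x,y,t)$ be a limit point of a maximizing sequence. Then $\eta(x,t)>0$.

*Step 1: $x\ne y$.* Suppose $x=y$. Then $L\le c_0\eta e^{\kappa h}|\nabla h|$ at $(x,t)$, so $\eta|\nabla h|\ge L/c_0$. Let $x_\pm=\exp_x(\pm\varepsilon\nabla h/|\nabla h|)$ with $\varepsilon>0$ small. Since $\eta$ is 2-Lipschitz on $B_1$,
$$Z(x_+,x_-,t)\ge c_0\eta e^{\kappa h}|\nabla h|\Big(1+\varepsilon\Big[(\kappa-2p)|\nabla h|-\frac2\eta\Big]+O(\varepsilon^2)\Big).$$
The square bracket is positive for large $L$. This contradicts the definition of $L$.

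Thus $L$ is attained at $(x,y,t)$, with $d=d(x,y)>0$ and $s=h(x,t)-h(y,t)>0$. Moreover,
$$d\le\frac d\eta=\frac{e^{\kappa h(x)}\varphi(s)}L\le\frac{C\min\{s,1\}}L.\tag{5}$$
In particular $y\in B_2$, so the maximum is interior in space. By Calabi's trick we may assume that $\eta$ is smooth near $(x,t)$, with $\eta_t=1$, $|\nabla\eta|\le2$ and $\Delta\log\eta\ge-C/\eta^2$ at that point.

*Step 2: first variations.* Take a minimizing geodesic $\gamma:[0,d]\to M$ from $y$ to $x$, with a parallel orthonormal frame $e_1=\gamma',e_2,\dots,e_n$. In any variation of $\gamma$ we may replace the distance in $Z$ by the length of the varied curve. The resulting function is smooth and still has a maximum at $\gamma$.

Put $\xi=d\,\nabla\log\eta(x)$, so that $|\xi|\le2d/\eta$. The first variation of $\log Z$ gives
$$d\,\nabla h(y)=\psi e_1,\qquad d\,\nabla h(x)=\frac\psi D(e_1-\xi).\tag{6}$$
Here and below, $\psi,a,D$ are evaluated at $s$.

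*Step 3: second variations.* We use $n$ variations. In the first, $x$ moves along a geodesic with velocity $ae_1$, and $y$ with velocity $-e_1$. The length is $\ell_1(\varepsilon)=d+(1+a)\varepsilon$.

For $i\ge2$ we use the curves $r\mapsto\exp_{\gamma(r)}(\varepsilon j(r)e_i)$, where $j$ is affine with $j(0)=1$ and $j(d)=a$. Their lengths satisfy $\ell_i'(0)=0$ and
$$\sum_{i\ge2}\ell_i''(0)=\int_0^d\big[(n-1)j'^2-j^2\,\mathrm{Ric}(e_1,e_1)\big]dr\le\frac{(n-1)(1-a)^2}d+d(1+a^2).$$
Let $s_i'$ be the derivative of $h(x)-h(y)$ along the $i$-th variation. By (6),
$$\frac{d^2}{\psi^2}\sum_{i=1}^n(s_i')^2=\Big|\Big(1+\frac aD\Big)e_1-\frac aD\xi\Big|^2 .$$
Put $S=\psi^{-1}\big(Da^2\Delta h(x)-\Delta h(y)\big)$. We add the $n$ second-derivative inequalities for $\log Z$, using $(\log\varphi)''=-\psi'/\psi^2$, and obtain
$$0\ge d^2S+(1+a)^2-(n-1)(1-a)^2-\psi'\Big|\Big(1+\frac aD\Big)e_1-\frac aD\xi\Big|^2-C(1+a^2)\frac{d^2}{\eta^2}.\tag{7}$$

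*Step 4: the time derivative.* At the maximum,
$$0\le\partial_t\log Z=\frac1\eta+\frac{Dh_t(x)-h_t(y)}\psi.$$
Multiply by $d^2e^{qh(y)}/m$, and use $e^{-qh(x)}=a^2e^{-qh(y)}$ and (6). This gives
$$d^2S\ge\psi-\frac{\psi a^2}D|e_1-\xi|^2-\frac{d^2a^2e^{qh(x)}}{m\eta}.\tag{8}$$
By (5), the last fraction equals $a^2\eta\,e^{(2\kappa+q)h(x)}\varphi^2/(mL^2)$. This is at most $a^2\varphi^2/(mL^2)$, because $2\kappa+q\ge0$.

*Step 5: conclusion.* We have
$$(1+\psi)\frac{a+a^2}{D}\le C(1+a^2+\psi),$$
since $a\le1$ when $m<1$, and $\kappa>0$ when $m>1$. Hence the terms of (7) and (8) involving $\xi$ contribute at most $C|\xi|(1+a^2+\psi)$. Combining (5), (7) and (8), we find
$$E_\kappa[\psi]\le\frac CL\min\{s,1\}(1+a^2+\psi).$$
By (4), $L\le C$. ∎

### 3.1. Profiles for fast diffusion

Let $0<m<1$, so that $q>0$. Take
$$\psi=\psi_0+\varepsilon(s^3-s^2),\qquad\psi_0=\frac4q\,\frac{1-a}{1+a}.$$
Then $\psi_0'=4a/(1+a)^2$. For small $\varepsilon>0$ we have $\psi'>0$ and $\psi\ge\psi_0/2$, and all hypotheses of Proposition 5 other than (4) hold. Direct substitution gives
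$$E_0[\psi]=\Big(\frac4q+2-n\Big)(1-a)^2+\varepsilon G,\tag{9}$$
where $G=(1-a^2)(s^3-s^2)-(1+a)^2(3s^2-2s)$. The coefficient in (9) is
$$\frac4q+2-n=\frac{(n+2)(m-m_s)}{1-m}.$$

Let $\mu(s)=\min\{s,1\}(1+s^3)$. To obtain (4) it is enough to prove $E_\kappa[\psi]\ge c\mu$. We have $G=8s+O(s^2)$ at $0$ and $G\sim s^3$ at infinity. So there is a compact interval $I\subset(0,\infty)$ with $G\ge c\mu$ outside $I$ and $G\ge-C$ on $I$.

If $m>m_s$, the first term of (9) is nonnegative, and has a positive minimum on $I$. So (4) holds with $\kappa=0$ and small $\varepsilon$. **This proves the "if" part of Theorem 1(a).**

Now let $n\geq3$, $m_s/2\le m\le m_s$ and $0<\kappa\le1$. The interval $I$ and the constants above can then be chosen to depend only on $n$. Since $\psi'>0$,
$$E_\kappa[\psi]\ge E_0[\psi]+\frac{\kappa\psi^2a^2}{1+\kappa\psi},$$
and the last term is at least $c_n\kappa$ on $I$. Take $\varepsilon$ to be a small dimensional multiple of $\kappa$. As $(1-a)^2\le C_n\mu$, we obtain
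$$E_\kappa[\psi]\ge\big(c_n\kappa-C_n(m_s-m)\big)\mu .$$
**This proves Theorem 1(b).** It also shows that
$$\beta_*\le C_n(m_s-m)\qquad\text{when }0<m_s-m\le c_n.\tag{10}$$

### 3.2. Proof of Theorem 3

Let $\kappa=\beta/m$. Condition (2) reads $4(1-\kappa)(\kappa+q)\ge(n-1)q^2$. It forces $\kappa<1$ and $\kappa+q>0$.

Take $\psi_0=(e^{\kappa s}-1)/\kappa$, so that $\psi_0'=D=e^{\kappa s}$. With $F(x)=(\sinh x)/x$,
$$\begin{aligned}E_\kappa[\psi_0]&=\frac{1-\kappa}\kappa\,\frac{(D-1)(D-a^2)}D-(n-1)(1-a)^2\\&=\frac{as^2}4\Big[4(1-\kappa)(\kappa+q)F\Big(\frac{\kappa s}2\Big)F\Big(\frac{(\kappa+q)s}2\Big)-(n-1)q^2F\Big(\frac{qs}4\Big)^2\Big].\end{aligned}$$
One of the positive numbers $\kappa$ and $\kappa+q$ exceeds $|q|$. The function $F\ge1$ increases with $|x|$, and $F(2x)>F(x)^2$ for $x\ne0$. Hence $E_\kappa[\psi_0]>0$ on $(0,\infty)$.

Let $\psi=\psi_0-\varepsilon\chi$, where $\chi$ is smooth, has compact support, and equals $s^2$ near $0$. Near $0$,
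$$E_\kappa[\psi]-E_\kappa[\psi_0]=\varepsilon\big(8s+O(s^2)\big),$$
uniformly for small $\varepsilon$. So we can fix $\varepsilon>0$ such that $\psi$ and $E_\kappa[\psi]$ are positive on $(0,\infty)$ and $E_\kappa[\psi]'(0)>0$.

Keep $\psi$ fixed, and let $\kappa'$ vary near $\kappa$. The function $E_{\kappa'}[\psi]/s$ is continuous in $(\kappa',s)$ up to $s=0$. As $s\to\infty$ we have $(1+a^2)/\psi\to0$, so $E_{\kappa'}[\psi]/\psi\to1-\kappa>0$ uniformly in $\kappa'$. Thus (4) holds for some $\kappa'$ with $\max\{0,-q\}<\kappa'<\kappa$. ∎

## 4. The porous medium equation: $\beta_1$ is admissible

Let $m>1$ and put
$$\delta=\frac{m-1}m,\qquad b=\sqrt{1+4(n-1)(m-1)},\qquad\lambda=\frac m{\beta_1},\qquad\varepsilon=\delta\lambda,\qquad\gamma=\frac1{2-\varepsilon}.$$
Since $\frac1{4\lambda}=\int_1^bs^{n-3}ds\ge\log b\ge\frac{b^2-1}{2b^2}$, we have $8(m-1)\lambda\le b^2/(n-1)$. Also $4(n-1)(m-1)\le b^2\le4(n-1)m$. It follows that
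$$4(m-1)(2\lambda+n-2)\le b^2,\qquad\varepsilon\le\tfrac12,\qquad\gamma>\tfrac12.\tag{11}$$

*Step 1: a profile.* On $[1,b]$ define
$$W(\xi)=1+\frac{\int_1^\xi s^{1-n}ds}{\int_1^bs^{1-n}ds},\qquad\theta=\frac{\xi W'}W.$$
The function $\theta$ is decreasing. Since $b^{n-2}\int_1^bs^{1-n}ds=\int_1^bs^{n-3}ds$, we have $\theta(b)=2\lambda$. Extend $W$ to a $C^1$ function on $[1,\infty)$ by requiring $\theta=\lambda(1+b/\xi)$ for $\xi\ge b$. Then $W\ge\xi^\lambda$ and $W^\delta\le2\xi$.

We claim that for small $\sigma=\sigma(m,n)>0$,
$$(m-1)\big[\xi\theta'+\theta(\theta+n-2+\sigma)\big]<2\gamma\,\xi^2W^{-\delta}(\theta-\lambda),\tag{12}$$
including for both one-sided derivatives at $b$.

On $[1,b]$ the left side equals $(m-1)\sigma\theta$, and the right side is at least $\theta/4$. On $[b,\infty)$ we have $\delta\theta\le1$, so $W^\delta\le2\xi/b$, and the right side is at least $\gamma\lambda b^2$. By (11), the left side there is at most $\frac12\lambda b^2+2(m-1)\lambda\sigma$. This proves (12).

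*Step 2: the solution is small near $o$ at earlier times.* Let $u$ be normalized and $r=d(o,\cdot)$. By Section 2 we may assume $r\Delta r\le n-1+\sigma$ on $B_1$. The pressure $v=u^{m-1}/\delta\le1/\delta$ satisfies
$$v_t=(m-1)v\Delta v+|\nabla v|^2.$$
The local Aronson–Bénilan estimate [LNVV, Theorem 3.1(2) in the arXiv version], with parameter $3/2$, gives
$$|\nabla v|^2-\tfrac32v_t\le Kv\quad\text{on }B_2\times[-1,0],\qquad K=K(m,n).$$
Write $\tau=-t$ and $v_*=v(o,0)$. Along the constant-speed minimizing geodesic from $(x,-\tau)$ to $(o,0)$, the derivative of $v$ is at least $-Kv-\frac38r(x)^2/\tau^2$. Choose $\tau_0>0$ with $e^{K\tau_0}\le16/15$ and $30\tau_0<\delta$. Integration gives
$$v(x,-\tau)\le2v_*+\frac{2r^2}{5\tau}\qquad(r\le1,\ 0<\tau\le\tau_0).\tag{13}$$

*Step 3: a focusing barrier.* Let $\varrho=(\tau/\tau_0)^\gamma$, so that $\varrho^2/\tau=\varrho^\varepsilon/\tau_0$. Define $\tau_1\in(0,\tau_0)$ and $\varrho_1=\varrho(\tau_1)$ by
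$$\varrho_1^2/\tau_1=30v_* .$$
Since $(m-1)/\varepsilon=\beta_1$, we have $\varrho_1=c\,u_*^{\beta_1}$ with $c=c(m,n)$.

On the region $\{\tau_1\le\tau\le\tau_0,\ \varrho\le r\le1\}$ set
$$\bar v=\frac{\varrho^2}{2\tau}W(r/\varrho)^\delta,\qquad\bar w=(\delta\bar v)^{1/\delta}=\mathrm{const}\cdot\varrho^\lambda W(r/\varrho).$$
With $\xi=r/\varrho$,
$$\bar w_t=\frac\gamma\tau(\theta-\lambda)\bar w,\qquad\Delta\bar w\le\frac{\bar w}{r^2}\big[\xi\theta'+\theta(\theta+n-2+\sigma)\big].$$
So (12) gives $\bar w_t>(m-1)\bar v\Delta\bar w$, whereas $w=u^m$ solves $w_t=(m-1)v\Delta w$.

For $r\le\varrho$ and $\tau_1\le\tau\le\tau_0$, (13) gives $v\le\frac7{15}\varrho^2/\tau$. Hence $v<\bar v$ on $r=\varrho$. On $r=1$ we have $\bar v\ge1/(2\tau_0)>1/\delta\ge v$. These two sets form the whole parabolic boundary, because $\varrho(\tau_0)=1$.

A first interior contact contradicts the strict differential inequality. If it occurs at $\xi=b$, we replace $W$ locally by a quadratic with the same value and slope, whose second derivative slightly exceeds the larger one-sided value. Thus $v<\bar v$ in the region.

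In particular,
$$v(\cdot,-\tau_1)\le C_1v_*(1+r/\varrho_1)\quad\text{on }\overline B_1,$$
with $C_1=30$, and the right side exceeds $1/\delta$ at $r=1$.

*Step 4: the last scale.* On $\overline B_1\times[-\tau_1,0]$ let
$$V=\mu v_*(B+r^2/\varrho_1^2)(2+t/\tau_1).$$
Using $1/\tau_1=30v_*/\varrho_1^2$, we get $(m-1)V\Delta V+|\nabla V|^2\le C\mu V_t$, with $C$ independent of $\mu,B>0$. Fix $\mu<1/C$. Then fix $B$ such that $\mu(B+\xi^2)>C_1(1+\xi)$ for all $\xi\ge0$.

Comparison gives $v\le V$. Hence $u\le Cu_*$ on $B_{\varrho_1}\times(-\tau_1,0]$. Theorem SY on this cylinder, with $A=Cu_*$, yields
$$|\nabla\log u|(o,0)\le C\Big(\frac1{\varrho_1}+1+\frac1{\sqrt{v_*\tau_1}}\Big)\le\frac C{\varrho_1}\le Cu_*^{-\beta_1}.$$
This is (3). ∎

## 5. Fast diffusion: the bound $\beta_*\le e^{C_n/m}$

We use the clipped coefficient and the stopping argument of [SY]. The gain comes from an alternative whose measure threshold and waiting time are independent of $m$.

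**Lemma 6.** *There is $t_n\in(0,\frac12]$ such that for each $0<m<1$ there is $\varepsilon=\varepsilon(m,n)>0$ with the following property. If $u$ is normalized and $u_*<\varepsilon$, then $u\le1-e^{-C_n/m}$ on $B_1\times[-t_n/2,0]$.*

*Proof.* Take a radial cutoff $\phi$, equal to $1$ on $B_1$ and supported in $B_2$, with $\Delta\phi\ge-C_n$ in distributions. Since $u^m\le1$, volume comparison gives $\frac d{dt}\int u\phi\ge-C_n'|B_1|$. Fix $t_n\le\frac12$ with $C_n't_n\le\frac18$. Let
$$\Omega=\{x\in B_1:u(x,-t_n)<1/2\}.$$

*Case 1: $|\Omega|\le|B_1|/2$.* We show that $u_*\ge\varepsilon(m,n)$, so that this case is excluded.

We have $\int u\phi\ge|B_1|/8$ on $[-t_n,0]$. So for each $t'\in(0,t_n]$ there is $z\in B_2$ with $u(z,-t')\ge c_n$. By Theorem SY, $w(\cdot,-t')>b$ on $\overline B_\rho(z)$, where $b,\rho\in(0,1)$ depend only on $m,n$. Write $r=d(z,\cdot)$.

First let $\chi=(1-r^2/\rho^2)^2$ and $t'=\min\{t_n,1/(2K)\}$, with $K$ to be chosen. On $\overline B_\rho(z)\times[-t',0]$ consider
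$$\underline w=b\big(1-K(t+t')\big)\chi .$$
For a small $c_n$, we have $\Delta\chi\ge0$ where $\chi\le c_n$. Elsewhere $m\underline w^{-q}\Delta\underline w\ge-C(m,n)$. So for large $K=K(m,n)$, $\underline w$ is a strict subsolution wherever it is positive. Hence $w>b/4$ on $\overline B_{\rho/2}(z)\times[-t',0]$.

Next choose $\Lambda=\Lambda(m,n)>0$ with $\Delta e^{-\Lambda r}\ge e^{-3\Lambda}$ for $\rho/2\le r\le3$. On this annulus consider
$$\underline w=\mu\big(e^{-\Lambda r}-l(t)\big),$$
where $l$ is affine, $l(-t')=1$ and $l(0)=e^{-3\Lambda}$. If $\mu<b/4$, then $\underline w<w$ on the parabolic boundary. Where $\underline w>0$,
$$\underline w_t\le\mu/t',\qquad m\underline w^{-q}\Delta\underline w\ge m\mu^{1-q}e^{-3\Lambda}.$$
So $\underline w$ is a strict subsolution for small $\mu=\mu(m,n)$. As $d(z,o)<2$, we conclude that $w(o,0)\ge\mu(e^{-2\Lambda}-e^{-3\Lambda})$.

*Case 2: $|\Omega|>|B_1|/2$.* The function $\zeta=\min\{1-u,\frac12\}\ge0$ is the minimum of two solutions of the linear equation $\zeta_t=m\operatorname{div}(u^{m-1}\nabla\zeta)$. Its gradient vanishes where $u<\frac12$. It is therefore a weak supersolution of
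$$\zeta_t=m\operatorname{div}(\omega\nabla\zeta),\qquad\omega=\max\{u,\tfrac12\}^{m-1}\in[1,2].$$
We use Saloff-Coste's Gaussian lower bound [SC, Theorem 6.1] together with volume comparison. They show that if $\mathrm{Ric}\ge-1$ and $1\le\omega(x,t)\le2$, then the Dirichlet fundamental solution of $\partial_t-\operatorname{div}(\omega\nabla)$ on $B_2$ is at least $|B_1|^{-1}e^{-C_n/\tau}$ between points of $B_1$, at any time lag $\tau\in(0,1]$.

After rescaling time by $m$, our time lags lie in $[mt_n/2,mt_n]$. Since $\zeta(\cdot,-t_n)=\frac12$ on $\Omega$, we get $1-u\ge\zeta\ge\frac14e^{-2C_n/(mt_n)}$ on $B_1\times[-t_n/2,0]$. ∎

Put $\sigma=1-e^{-C_n/m}$ and $\rho=\min\{1/8,\sqrt{t_n}/2\}$. For a normalized $u$, let
$$u_j(x,t)=\sigma^{-j}u\big(x,\sigma^{j(1-m)}\rho^{2j}t\big),$$
which is a solution for the metric $\rho^{-2j}g$. By Lemma 6, if $u_j$ is normalized and $u_j(o,0)<\varepsilon$, then $u_{j+1}$ is normalized.

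Let $j$ be the first index with $\sigma^{-j}u_*\ge\varepsilon$. Then $u_j$ is normalized, so $u_*\le\sigma^j$. Theorem SY applied to $u_j$ gives
$$|\nabla\log u|(o,0)\le C\rho^{-j}\le Cu_*^{-\log\rho/\log\sigma}.$$
Hence $\beta_*\le\log\rho/\log\sigma\le e^{C_n/m}$, with a new $C_n$. Together with (10), **this proves the upper bound in Theorem 1(c).**

## 6. Lower bounds

All examples live on $\mathbb R^n$ and have the form
$$U(x,t)=(-t)^\alpha f\big(|x|(-t)^{-\gamma}\big),\qquad2\gamma=1+(m-1)\alpha,\qquad\Delta f^m=\gamma rf'-\alpha f.\tag{14}$$
A dot denotes $r\,d/dr$.

### 6.1. Fast diffusion

The role of $m_s$ for self-similar solutions goes back to King [K] and Peletier–Zhang [PZ]. We prove what we need directly.

Let $n\ge3$, $N=n-2$ and $m\le m_s$. For $b\ge0$ take $\alpha=1/(2b+1-m)$ and $\gamma=b\alpha$. Let $f=f_b$ be the regular radial solution of (14) with $f(0)=1$, on its maximal interval of positivity. Put
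$$\kappa=b/m,\qquad\theta=-mrf'/f,\qquad\zeta=\alpha r^2f^{1-m},\qquad P=\theta(N-\theta).$$
Then
$$\dot\zeta=\zeta(2-q\theta),\qquad\dot\theta=\zeta(1+\kappa\theta)-P.$$
As $r\to0$ we have $\theta\sim\zeta/n\to0$. Also $\dot\theta>0$ whenever $\theta=0$. Thus $\theta>0$ and $f\le1$.

If $\theta$ never reaches $N$, then $f$ is positive on all of $[0,\infty)$. In that case
$$\beta_*\ge b.\tag{15}$$
To see this, let $\beta$ be admissible. Apply (1) to $U$ with $t_0=-1$ and $A=(1+T)^\alpha$, and let $R\to\infty$. For $T\geq1$ we get $f^\beta|\nabla\log f|\le CT^{\alpha(\beta-b)}$. Since $f$ is not constant, $\beta\ge b$.

**All $m<m_s$.** Take $b=\frac12(1-m/m_s)$, that is, $2\kappa=q-4/N$. Let $H=\zeta(1+\kappa\theta)-\frac nNP$. Then $\dot\theta=H+\frac2NP$, and
$$\dot H=QH+\frac nNP\theta\Big[\frac4N-q+\frac{2\kappa(N-\theta)}{N(1+\kappa\theta)}\Big],$$
where
$$Q=2-q\theta+\kappa\zeta+\frac{2\kappa P}{N(1+\kappa\theta)}-\frac nN(N-2\theta).$$
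As long as $\theta\le N$, we have $\dot H\le QH$. Since $H\to0$ and $Q\to-N$ as $r\to0$, integration gives $H\le0$ there. But $H>0$ when $\theta=N$. So $\theta$ never reaches $N$, and (15) gives $\beta_*\ge\frac12(1-m/m_s)$.

**Small $m$.** Take $\kappa=e^{q/4}$ and define
$$H_1=\zeta-\frac n\kappa\log(1+\kappa\theta),\qquad H_2=\zeta-\int_\theta^N\frac{qs-2}{1+\kappa s}\,ds.$$
Since $\log(1+x)\ge x/(1+x)$,
$$\dot H_1=-(N+q\theta)\zeta+\frac{nP}{1+\kappa\theta}\le-NH_1 .$$
As $H_1\to0$ when $r\to0$, it follows that $H_1\le0$. Also $\dot H_2=-(q\theta-2)P/(1+\kappa\theta)\le0$ when $2/q\le\theta\le N$.

Suppose that $\theta$ reaches $N$. At the first such radius $H_2>0$. Hence $H_2>0$ also at the last earlier radius where $\theta=2/q$. Combining this with $H_1\le0$ at that radius gives
$$\int_{2/q}^N\frac{\kappa(qs-2)}{1+\kappa s}\,ds<n\log\Big(1+\frac{2\kappa}q\Big).$$
As $q\to\infty$, the left side is $(N+o(1))q$, and the right side is at most $nq/4$. This is impossible for large $q$, because $N\ge n/3$.

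Therefore $\beta_*\ge m\,e^{(1-m)/(4m)}$ for $m\le c_n$. These two lower bounds **complete the proof of Theorem 1(c).**

**The case $m=m_s$.** Here $f_0^m=(1+cr^2)^{-N/2}$ for some $c>0$. Suppose that $\beta=0$ is admissible, and fix $R$. By continuous dependence, $f_b$ is positive on $[0,2R]$ for small $b>0$, and $f_b\to f_0$ in $C^1[0,2R]$ as $b\to0$.

For such $b$, $U$ is a positive solution on $B_{2R}\times(-\infty,-1]$, and $\alpha(1-m)<1$. Letting $T\to\infty$ in (1) gives $|\nabla\log f_b|\le C/R$ on $B_R$. Now let $b\to0$ and then $R\to\infty$. We find that $f_0$ is constant, which is false. Together with (c), **this proves the "only if" part of Theorem 1(a).** ∎

### 6.2. The porous medium equation

Let $m>1$. Aronson and Graveleau [AG] (see also [V, Chapter 19]) constructed a continuous weak solution of the form (14) with $\frac12<\gamma<1$. Its profile vanishes on an interval $[0,r_0]$ with $r_0>0$, is positive on $(r_0,\infty)$, and satisfies $f(r)\sim cr^{\alpha/\gamma}$ at infinity, with $c>0$.

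On $B_2\times(-1,0)$, $U$ is the limit of the uniformly bounded positive solutions with parabolic boundary data $U+\varepsilon$. So if $\beta$ is admissible, then $U^\beta$ is Lipschitz on $B_1$, uniformly as $t\uparrow0$. Since $U(x,0^-)=c|x|^{\alpha/\gamma}$,
$$\beta_*\ge\frac\gamma\alpha=\frac{\gamma(m-1)}{2\gamma-1}>m-1.$$
For $m\le2$ this gives $\beta_*\ge c_n\beta_1$.

Let $m\ge2$, so that $\alpha<1$. For $r>r_0$ put
$$\lambda=m\alpha/\gamma,\qquad\theta=mrf'/f,\qquad\zeta=r^2f^{1-m}.$$
Then
$$\dot\theta=-\theta^2-(n-2)\theta+\frac\gamma m\zeta(\theta-\lambda).\tag{16}$$
If $\theta$ were ever below some $\lambda'\in(0,\lambda)$, it would stay below $\lambda'$ by (16). That contradicts $f^m\sim c^mr^\lambda$. So $\theta\ge\lambda$, and $f$ is increasing on $(r_0,\infty)$.

Let $r_1=r_0\big(1+\frac1{4(n+1)}\big)$. Integrating (14) gives, for $r_0<r\le r_1$,
$$(f^m)'=\gamma rf-(\alpha+n\gamma)r^{1-n}\int_{r_0}^rfs^{n-1}ds\ge\Big(\frac r2-(n+1)(r-r_0)\Big)f\ge\frac{rf}4 .$$
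Thus $(f^{m-1})'\ge r/8$ on this interval, and $f(r_1)^{m-1}\ge c_nr_1^2$. By monotonicity of $f$, $\zeta\le C_n(r/r_1)^2$ for $r\ge r_1$. Hence
$$\int_{r_1}^{r_1\sqrt m}\frac\zeta m\,\frac{dr}r\le C_n.$$
By (16), $y=1/\theta>0$ satisfies $\dot y\ge1+(n-2-\zeta/m)y$. Integrating over $[r_1,r_1\sqrt m]$, we obtain
$$\beta_*\ge\frac m\lambda\ge m\,y(r_1\sqrt m)\ge e^{-C_n}m\int_1^{\sqrt m}s^{n-3}ds\ge c_n\beta_1 .$$
**This completes the proof of Theorem 2.** ∎
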